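\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Har}{Har}
\newcommand{\sR}{\mathrm{R}}
\newcommand{\sL}{\mathrm{L}}
\newcommand{\gb}{\bar g}
\newcommand{\gt}{\tilde g_\sL}
\newcommand{\gE}{g_{\mathrm E}}
\newcommand{\pp}{\mathsf p}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\SW}{\mathcal S_{\rm WIF}}
\newcommand{\Gs}{G_\star}

\title{Effective field theory of nonlinear stochastic hydrodynamics from gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar AdS black hole is a noisy bath with a long memory, and because gravity is nonlinear its noise is not Gaussian. The corresponding influence functional has been computed at quadratic, and recently at cubic, order in the amplitude of the fluctuations. Can one keep the gradient expansion and do without the amplitude expansion? We show that one can. In any boundary dimension $d\geq3$, Einstein gravity on the gravitational Schwinger-Keldysh contour reduces to a boundary action that is exact in amplitudes and local at every order in gradients. Its stationary points solve all of the Einstein equations, no condition is imposed at the horizon, and unitarity and the KMS condition hold to all orders. We find this action in closed form through third order in gradients. The corrections to the hydrodynamic limit, for vertices with any number of legs, are governed by one ratio of Gamma functions. The result reproduces the known third order Gaussian kernels, the nonlinear Class L Lagrangian, and third order Bjorken flow. It also gives the skewness of the transverse traceless Hawking noise.
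\end{abstract}

\section{Introduction: \emph{When the noise grows loud}}

A black hole absorbs and it radiates. For planar black holes in AdS, these two processes describe the dissipation and the thermal noise of the dual plasma. Dissipation is understood nonlinearly, since the fluid/gravity correspondence \cite{BHMR,BLMMS} expands in gradients and leaves amplitudes arbitrary. Our aim is to put the noise on the same footing.

\subsection{Open systems beyond the Gaussian approximation}

The generating functional of stress tensor correlators is nonlocal, because energy and momentum relax slowly. Ghosh, Loganayagam, Prabhu, Rangamani, Sivakumar and Vishal \cite{GLPRSV} showed that a Legendre transform on the slow modes turns it into a local \emph{Wilsonian influence functional}. They computed this functional on the gravitational Schwinger-Keldysh (grSK) geometry of \cite{GCL,JLR}, for tensor and shear gravitons, to quadratic order in amplitudes and third order in gradients. Sound modes and charged plasmas were treated in \cite{He1,He2,He3}, where the Gaussian kernels were taken to fourth order.

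The furthest step beyond Gaussian order known to us is that of Ammon, Chawla and Virrueta \cite{ACV}. They obtain the ten cubic vertices of the Einstein-Hilbert action, check unitarity and the KMS condition for each, and evaluate four channels in detail. A second line of work leaves the bulk constraints off shell. In this way Bu and Sun \cite{BuSun} reach first order in gradients, with cubic terms at leading order. Blake, Das and Davison \cite{BDD} obtain the quadratic action in $d=3$ to first order in gradients, using boundary conditions at the horizon. All of these works expand in amplitudes about the static black hole.

We start from the fact that the grSK contour never touches the horizon. Radial evolution along it is regular even if the point it encircles is a curvature singularity. Without gradients this evolution is solved by the AdS-Kasner metrics (see \cite{Ren}), whose exponents measure the size of the noise. We develop the gradient expansion about this whole family.

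Several of our tools are borrowed. The Legendre transform follows the logic of \cite{GLPRSV}. The relative diffeomorphism between two radial slices was introduced as a hydrodynamic field in \cite{NS,dBHP,CGLW}, and \cite{dBHP} obtained the nonlinear zero-derivative action between two slices outside the horizon. Using the volume as a clock goes back to \cite{Misner}, and the gradient expansion of the gravitational Hamilton-Jacobi functional was developed for cosmology in \cite{PSS}. For a heavy quark, all cumulants of the noise were extracted from complex string saddles in \cite{RSW}.

\subsection{Summary of the main results}

\begin{itemize}
\item To all orders in amplitudes and in gradients, the grSK problem for Einstein gravity is equivalent to a local action, \eqref{eq:SWIF}. It treats tensor, shear and sound modes together, on arbitrary slowly varying boundary metrics.
\item Only even orders in gradients have to be computed. The odd orders, including viscous dissipation, come from an imaginary displacement between the two boundaries.
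\item The zero-derivative term is elementary. The two-derivative term is given, exactly in amplitudes, by \eqref{eq:I2} and \eqref{eq:I2closed}. These fix every vertex through third order in gradients.
\item The unitarity and KMS conditions hold for vertices of every order.
\end{itemize}

\subsection{Plan of the paper}

In \S\ref{sec:grsk} we pose the problem, and in \S\ref{sec:claims} we state the result. Radial evolution is analyzed in \S\ref{sec:radial}. We derive the all-orders statements in \S\ref{sec:local} and the closed form in \S\ref{sec:closed}. Checks and an application follow in \S\ref{sec:checks}, and \S\ref{sec:disc} discusses the limitations. The appendices contain two technical arguments and the algebra for the checks.

\section{The grSK contour for dynamical gravity}\label{sec:grsk}

We take $d\geq 3$ and scale out $c_{\rm eff}=\ell_{\rm AdS}^{d-1}/16\pi G_N$, so that
\begin{equation}\label{eq:EH}
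S_{\rm grav}=\int d^{d+1}x\sqrt{-g}\,\big(R+d(d-1)\big)+2\int d^dx\sqrt{-\gamma}\,K+S_{\rm ct}\,.
\end{equation}
The equilibrium saddle is
\begin{equation}
ds^2=-r^2f\,dv^2+2\,dv\,dr+r^2d\mathbf x^2\,,\qquad f=1-\frac{r_h^d}{r^d}\,,\qquad \beta=\frac{4\pi}{d\,r_h}\,.
\end{equation}
Here $r$ runs from the L boundary, once counter-clockwise around $r_h$, to the R boundary \cite{GCL}. Curves normal to the radial slices obey $dv=dr/(r^2f)$, and $\oint dr/(r^2f)=i\beta/2$. They therefore join the point $x$ on the R boundary to the point
\begin{equation}\label{eq:Xeq}
X^\mu(x)=x^\mu-\tfrac i2\,\beta^\mu\,,\qquad \beta^\mu\partial_\mu=\beta\,\partial_v\,,
\end{equation}
on the L boundary. This is the half-period shift familiar from \cite{HS}.

Given two boundary metrics $g_\sR$ and $g_\sL$, the nonlinear grSK problem asks for an Einstein metric with these conformal boundaries that is holomorphic in the radial coordinate near the contour. Its action is the generating functional $W[g_\sR,g_\sL]$. We take this prescription as our starting point.

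\paragraph{Conventions:} The gradient expansion is a formal series in boundary derivatives at fixed amplitudes, with $\partial_\mu X^\nu$ counted as order zero. Sources are analytic, so they can be evaluated at complex points. \emph{Local} means that each order is a polynomial in derivatives of the fields, with coefficients analytic in the fields. As in \cite{GLPRSV}, total derivatives along the boundary are dropped, which we indicate by $\simeq$. Tensors with one upper and one lower index are written as matrices, and $M$ is called $g$-symmetric if $gM$ is symmetric. Finally, $\Har(x)=\psi(x+1)-\psi(1)$, with $\psi$ the digamma function.

\section{The nonlinear influence functional}\label{sec:claims}

Our first field is a map $X$ from the R boundary to the L boundary. Put $\gt=e^{2\Omega}X^*g_\sL$, with $\Omega$ fixed by $\det\gt=\det g_\sR$. The average metric $\gb$ and the difference source $G$ are defined by
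\begin{equation}
g_\sR=\gb\,e^{G/2}\,,\qquad \gt=\gb\,e^{-G/2}\,,
\end{equation}
on the branch connected to $G=0$. The matrix $G$ is traceless and $\gb$-symmetric. We abbreviate $\int_x=\int d^dx\sqrt{-\gb}$.

The second field is a traceless $\gb$-symmetric matrix $T$, the fluctuating stress tensor. Let $u$ be its unit timelike eigenvector, with eigenvalue $-\varepsilon$, and let $P_u=-u^\mu u_\nu$ be the projector onto $u$. Define
\begin{equation}\label{eq:defs}
\pp=\sqrt{\frac{\tr T^2}{d(d-1)}}\,,\qquad q=-\frac{T}{d\,\pp}\,,\qquad \Gs(T)=2\pi i\Big(q+\frac1d-P_u\Big)\,.
\end{equation}
Then $\tr q=0$ and $\tr q^2=(d-1)/d$. For an ideal fluid, $\pp$ is the pressure and $\Gs=0$. We call the eigenvalues of $q$ in the timelike and spacelike directions $q_0$ and $q_i$, and work in a complex neighbourhood of
\begin{equation}
\mathcal D=\{\,T\ \text{real}:\ q_0>q_i\,,\ \ |q_i-q_j|<1\,\}\,.
\end{equation}
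This domain includes viscous stresses as large as the pressure. The action is
\begin{equation}\label{eq:SWIF}
\boxed{\;\SW[X,T;g_\sR,g_\sL]=\frac12\int_x\tr(TG)+i\,\cI[\gb,T]+S_{\rm WZ}\,,\qquad \cI=\sum_{n\geq0}\int_xI_{2n}\;}
\end{equation}
Here $S_{\rm WZ}$ is the Wess-Zumino term that compensates the rescaling by $\Omega$. It is present only for even $d$ and has $d\geq4$ derivatives. We will derive three statements.

\begin{enumerate}
\item[I.] There are real, local, covariant scalars $I_{2n}(\gb,T)$, with $2n$ derivatives and analytic on $\mathcal D$, with the following property. To all orders in gradients, the stationary points of \eqref{eq:SWIF} in $(X,T)$ correspond one-to-one to grSK solutions, modulo bulk diffeomorphisms, whose leading term is the Kasner metric \eqref{eq:Kasner} with stress tensor near $\mathcal D$. On these solutions $\SW\simeq W$.

\item[II.] After a local field redefinition, which is trivial when $\pp$ is constant, the action through third order in gradients is \eqref{eq:SWIF} with
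\begin{align}
I_0&=\pi\big[(d-1)\,\pp-\varepsilon\big]\,,\label{eq:I0}\\
I_2&=-\frac{2\pi}{d}\,\pp\,\Big\langle R\big[\gE\,e^{i\theta q}\big]\Big\rangle\,,\qquad (\gE)_{\mu\nu}=\pp^{2/d}\,(\gb_{\mu\nu}+2u_\mu u_\nu)\,.\label{eq:I2}
\end{align}
Here $R$ is the Ricci scalar, and the bracket is the integral
\begin{equation}\label{eq:bracket}
\langle\phi\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}d\theta\,\Big(2\cos\frac\theta2\Big)^{\frac2d-2}\phi(\theta)\,,
\end{equation}
defined by analytic continuation in the exponent. It is evaluated in \eqref{eq:I2closed}.

\item[III.] To all orders in the expansion about equilibrium,
\begin{equation}\label{eq:SK}
\begin{gathered}
W[g,g]=0\,,\qquad W[g_\sR,g_\sL]^*=-W[g_\sL,g_\sR]\,,\\
W[g_\sR(x),g_\sL(x)]=W[g_\sR(-x),g_\sL(-x-i\beta)]\,.
\end{gathered}
\end{equation}
\end{enumerate}
The last identity is the KMS condition in the form given in \cite{CGL}.

\section{Radial evolution with the volume as a clock}\label{sec:radial}

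\subsection{Solving the Hamiltonian constraint}

We use the gauge
\begin{equation}\label{eq:gauge}
ds^2=N^2d\tau^2+\gamma_{\mu\nu}dx^\mu dx^\nu\,,\qquad V\equiv\sqrt{-\gamma}=\tau\sqrt{-\gb}\,.
\end{equation}
Appendix \ref{app:gauge} shows that it can be reached order by order. In equilibrium $\tau=r^d\sqrt f$. One circuit around the horizon thus takes $\tau$ from $-\infty$ to $+\infty$, passing below the origin. The lines of constant $x$ define the map $X$, and the boundary conditions are $|\tau|^{-2/d}\gamma\to\gt$ and $|\tau|^{-2/d}\gamma\to g_\sR$ at the two ends.

For vanishing shift, the Lagrangian of \eqref{eq:EH} is $NV\big(R[\gamma]+d(d-1)+K^2-K_{\mu\nu}K^{\mu\nu}\big)$. Write the traceless part of $K^\mu{}_\nu$ as $-\cT/2\tau$. In first order form the Lagrangian is then
\begin{equation}
\frac{2(d-1)}dK\,\partial_\tau V+\frac{\sqrt{-\gb}}2\tr\big(\cT\gamma^{-1}\partial_\tau\gamma\big)
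+NV\Big[R[\gamma]+d(d-1)-\frac{d-1}dK^2+\frac{\tr\cT^2}{4\tau^2}\Big].
\end{equation}
Since $V$ is prescribed, $N$ and $K$ are auxiliary fields. Their equations give $N=1/(\tau K)$ and
\begin{equation}\label{eq:K}
K=\frac d\tau\sqrt{\tau^2+\frac{\pp^2}4+\frac{\tau^2R[\gamma]}{d(d-1)}}\,,
\end{equation}
where $\pp$ is built from $\cT$. We are left with an unconstrained Hamiltonian system,
\begin{equation}\label{eq:Sred}
S_{\rm red}=\int_x\oint\Big[\frac12\tr\big(\cT\gamma^{-1}d\gamma\big)+\frac{2(d-1)}d\,K\,d\tau\Big]+S_{\rm ct}\,.
\end{equation}
The contour passes between the pole at $\tau=0$ and the branch point at $\tau=-i\pp/2$, so $K\neq0$ along it. By Cauchy's theorem its dependence on $x$ is immaterial.

Hamilton's equations for \eqref{eq:Sred} are equivalent to the Hamiltonian constraint together with the traceless tangential Einstein equations. We recover the other equations in \S\ref{sec:constraints}. Boundary derivatives enter \eqref{eq:K} only through $R[\gamma]$, so they always come in pairs.

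\subsection{The Kasner seed}

Drop $R[\gamma]$ from \eqref{eq:K}. The Hamiltonian is then invariant under local $SL(d)$ transformations of $\gamma$, and their Noether charge $\cT$ is independent of $\tau$. Varying $\cT$ sets the traceless part of $\gamma^{-1}\partial_\tau\gamma$ equal to $\pp\,q/\big(\tau\sqrt{\tau^2+\pp^2/4}\big)$. With $\tau=\pp\sqrt f/(1-f)$ this is $q\,\partial_\tau\ln f$. The general solution is therefore
\begin{equation}\label{eq:Kasner}
N\,d\tau=\frac{dr}{r\sqrt f}\,,\qquad \gamma=r^2\,g_\sR\,f^{\,q+\frac1d}\,,\qquad f=1-\frac{\pp}{r^d}\,.
\end{equation}
The phase of $f$ runs from $-2\pi$ at L to $0$ at R. Since $e^{2\pi iP_u}=1$, the evolution from one boundary to the other is
\begin{equation}\label{eq:flow0}
T_\sR=T_\sL\,,\qquad g_\sR=\gt\,e^{\Gs(T_\sL)}\,.
\end{equation}

Every ideal $T_\sL$ gives $g_\sR=\gt$. The Dirichlet problem is thus degenerate, with the energy density and the velocity as flat directions. This is the nonlinear version of the hydrodynamic moduli space of \cite{GLPRSV}.

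\subsection{Counterterms and the boundary-to-boundary map}

We use one standard result \cite{PS,Pap}. The counterterm action is a covariant functional of $\gamma$ with at most $d$ derivatives. The momentum $-\delta S_{\rm ct}/\delta\gamma$ solves the Hamiltonian constraint up to terms with more than $d$ derivatives. For even $d$ there is also a remainder with exactly $d$ derivatives, the anomaly, which is cancelled in the action by the explicit logarithm of the cutoff in $S_{\rm ct}$.

Near either boundary, split off this momentum by writing $K=K_{\rm ct}+K_{\rm ren}$ and $\cT=\cT_{\rm ct}+\cT_{\rm ren}$. The counterterm parts form a total $\tau$-derivative in \eqref{eq:Sred}, which cancels $S_{\rm ct}$. The new Hamiltonian is therefore proportional to $K_{\rm ren}$.

Each pair of derivatives costs a factor $|\tau|^{-2/d}$. Hence $K_{\rm ct}=\pm d+O(|\tau|^{-2/d})$ and $\cT_{\rm ct}=O(|\tau|^{1-2/d})$. Subtracting the two constraints, and omitting the anomaly, gives
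\begin{equation}
\frac{d-1}d\,(2K_{\rm ct}+K_{\rm ren})K_{\rm ren}=\frac{\tr\big[(2\cT_{\rm ct}+\cT_{\rm ren})\cT_{\rm ren}\big]}{4\tau^2}+O\big(|\tau|^{-1-\frac1d}\big)\,.
\end{equation}
So $K_{\rm ren}=O(|\tau|^{-1-1/d})$ at fixed $|\tau|^{-2/d}\gamma$ and $\cT_{\rm ren}$. This is integrable at both ends.

We can now integrate Hamilton's equations from arbitrary data $(\gt,T_\sL)$ on the L boundary. At order $2n$ one solves, at each $x$, the ordinary differential equation obtained by linearizing about \eqref{eq:Kasner}. Its source is local in the lower orders. The coefficients and the source are regular on the contour and integrable at its ends. The result is a map
\begin{equation}\label{eq:flow}
(\gt,T_\sL)\longmapsto(g_\sR,T_\sR)
\end{equation}
that is local, has only even orders, and begins with \eqref{eq:flow0}. Here $T_\sR$ and $T_\sL$ are the limits of $\cT_{\rm ren}$. The action of the solution is likewise finite and local. At fixed volume form its variation is
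\begin{equation}\label{eq:dS}
\delta S_{\rm red}=\frac12\int_x\Big[\tr\big(T_\sR\,g_\sR^{-1}\delta g_\sR\big)-\tr\big(T_\sL\,\gt^{-1}\delta\gt\big)\Big].
\end{equation}

\section{Locality at all orders: trading sources for stresses}\label{sec:local}

\subsection{The Legendre transform}

Because of the moduli, we cannot solve locally for $T_\sL$ in terms of $(\gb,G)$. We instead hold fixed $\gb$ and the momentum $T$ conjugate to $G$. The unknowns are then $G$ and $T_\sL$, and they must satisfy two conditions:
\begin{enumerate}
\item[(a)] The map \eqref{eq:flow} sends $(\gb e^{-G/2},T_\sL)$ to $g_\sR=\gb e^{G/2}$.
\item[(b)] For every traceless $\gb$-symmetric $\delta G$,
\[
\tr(T\,\delta G)=\tr\big(T_\sR\,e^{-G/2}\delta e^{G/2}\big)-\tr\big(T_\sL\,e^{G/2}\delta e^{-G/2}\big)\,.
\]
\end{enumerate}
There are as many equations as unknowns.

At zeroth order, (a) reads $e^G=e^{\Gs(T_\sL)}$. The matrix exponential is locally invertible unless two eigenvalues differ by a nonzero multiple of $2\pi i$. For $\Gs/2\pi i$ the differences are $q_i-q_j$ and $q_0-q_i-1$. On $\mathcal D$ both lie in $(-1,1)$, the second because $0<q_0-q_i\leq\sqrt{2\tr q^2}<2$. So (a) is locally equivalent to $G=\Gs(T_\sL)$.

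It follows that $T_\sR=T_\sL$ commutes with $G$ and is $\gb$-symmetric, and (b) reduces to $T_\sL=T$. The same steps apply to the linearized equations. The Jacobian of (a) and (b) is therefore invertible throughout $\mathcal D$, including on the moduli space.

Each higher order is now found by applying the inverse Jacobian to a local source. This gives a unique local series $G=G_{\rm sol}[\gb,T]=\Gs(T)+O(\partial^2)$ with only even orders, and with it a solution of Hamilton's equations. We define
\begin{equation}\label{eq:Idef}
i\,\cI[\gb,T]=S_{\rm red}\big|_{\rm sol}-\frac12\int_x\tr\big(T\,G_{\rm sol}\big)\,.
\end{equation}
This functional is local, covariant, even in derivatives and analytic on $\mathcal D$.

When we vary \eqref{eq:SWIF} using \eqref{eq:dS}, the terms containing $\delta G_{\rm sol}$ cancel by (b). The equation for $T$ is thus
\begin{equation}\label{eq:Teq}
G=G_{\rm sol}[\gb,T]\,.
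\end{equation}
It says that the radial solution ends on the prescribed metrics. When it holds, $\SW-S_{\rm WZ}$ equals $S_{\rm red}$, and its variation is \eqref{eq:dS}.

\subsection{The remaining Einstein equations}\label{sec:constraints}

Vary $X$ by a vector field $\xi$. Then $\delta\gt=\mathcal L_\xi\gt-\frac2d(\nabla\cdot\xi)\,\gt$, where $\nabla$ is the connection of $\gt$. Equation \eqref{eq:dS} gives $\int_x\xi^\nu\nabla_\mu(T_\sL)^\mu{}_\nu$. The Wess-Zumino term adds $-\frac1d\int_x\mathcal A\,\nabla\cdot\xi$, where $\mathcal A$ is the trace anomaly. The equation for $X$ is therefore
\begin{equation}\label{eq:Xeom}
\nabla_\mu\Big(T_\sL+\frac{\mathcal A}d\Big)^\mu{}_\nu=0\,.
\end{equation}

Let $\mathbb E_{AB}=0$ denote the Einstein equations, and let $n$ be the unit normal. So far we have imposed $\mathbb E_{nn}=0$ and $\mathbb E_{\mu\nu}=\Psi\gamma_{\mu\nu}$, for some function $\Psi$. The momentum constraint is $M_\mu=\mathbb E_{n\mu}=D_\nu(K^\nu{}_\mu-K\delta^\nu_\mu)$, with $D$ the connection of $\gamma$. The normal and tangential Bianchi identities read
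\begin{equation}\label{eq:Bianchi}
K\Psi=N^{-2}D^\mu(N^2M_\mu)\,,\qquad \partial_\tau(VM_\mu)=-V\partial_\mu(N\Psi)\,.
\end{equation}
Since $K\neq0$, the first identity eliminates $\Psi$ from the second. The right side of the second then has two more derivatives than $M_\mu$. The lowest nonzero order of $VM_\mu$ would thus be independent of $\tau$.

Counterterm momenta are identically conserved. The limit of $VM_\mu$ at the L boundary is therefore proportional to \eqref{eq:Xeom}, and it vanishes. Hence $M_\mu=0$ to all orders, and then $\Psi=0$. A stationary point of \eqref{eq:SWIF} solves all of the Einstein equations.

Conversely, a grSK solution in the gauge \eqref{eq:gauge} obeys Hamilton's equations and \eqref{eq:Xeom}. Define $T$ by (b). Uniqueness of $G_{\rm sol}$ then gives \eqref{eq:Teq}. This establishes statement I, apart from the reality of $\cI$, which we show next.

\subsection{Unitarity and the KMS condition}

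\paragraph{Reality:} The reflection $\tau\to-\tau^*$ reverses the orientation of the contour. Replace $\gamma(\tau)$ by $\gamma(-\tau^*)^*$, and likewise for $\cT$. By \eqref{eq:K} and \eqref{eq:Sred} this sends $S_{\rm red}$ to $-S_{\rm red}^*$ and exchanges the two boundaries. It sends $(\gb,G,T)$ to $(\gb^*,-G^*,T^*)$, so \eqref{eq:Idef} makes $\cI$ real for real arguments.

\medskip
For statement III we expand about \eqref{eq:Xeq} and a constant ideal $T$. At lowest order, the components of the linearized \eqref{eq:Teq} along $u$ are the adjoint Euler equations for $\delta X$. The other components fix the viscous stress, and \eqref{eq:Xeom} is the Euler equation with a source. This system is invertible at generic frequency and momentum, so the perturbative stationary point is unique.

The reflection above sends $X$ to $(X^*)^{-1}$, which preserves \eqref{eq:Xeq}. This gives the second identity in \eqref{eq:SK}.

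\paragraph{Normalization:} For $g_\sR=g_\sL$, the ingoing solution of \cite{BHMR,BLMMS} is single valued around the horizon. It is a grSK solution, and hence is the stationary point. Its action is the integral of a holomorphic function around a closed contour, and the two sets of boundary terms cancel. So $W[g,g]=0$.

\paragraph{KMS:} The action \eqref{eq:SWIF} is covariant and uses no orientation of time or space. It is therefore invariant under
\begin{equation}
g_\sR\to g_\sR(-x)\,,\quad g_\sL\to g_\sL(-x-i\beta)\,,\quad T\to T(-x)\,,\quad X\to-X(-x)-i\beta\,.
\end{equation}
This map preserves \eqref{eq:Xeq}, which gives the last identity in \eqref{eq:SK}.

\section{The action through third order in gradients}\label{sec:closed}

\subsection{No derivatives}

On the solution \eqref{eq:Kasner}, the first term of \eqref{eq:Sred} is
\[
\tfrac12\tr(T\,2\pi i\,q)=\tfrac12\tr(T\Gs)-i\pi\varepsilon\,.
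\]
In the second term, $K$ is odd in $\tau$. The two halves of the real axis cancel, and so do the two counterterms. The half residue at $\tau=0$ contributes $i\pi(d-1)\pp$. Substituting in \eqref{eq:Idef} gives \eqref{eq:I0}.

\subsection{Two derivatives}

The definition \eqref{eq:Idef} is stationary with respect to the radial solution and to $G_{\rm sol}$. Its first correction is therefore the two-derivative part of \eqref{eq:Sred}, evaluated on \eqref{eq:Kasner}. Expanding \eqref{eq:K}, we get
\begin{equation}\label{eq:S2}
S_2=\int d^dx\oint d\tau\,NVR[\gamma]-\frac1{d-2}\int d^dx\,\Big[\,|\tau|\sqrt{-\gb}\,R[\gamma]\,\Big]^\sR_\sL\,.
\end{equation}
Appendix \ref{app:slice} shows that the slices of constant $\tau$ can be replaced here by slices of constant $f$, at the cost of the field redefinition in statement II.

Put $f=-e^{i\theta}$, with $\theta=-\pi$ at L and $\theta=\pi$ at R. Using $g_\sR=\gb\,e^{\Gs/2}$ and $\gb\,e^{-i\pi P_u}=\gb+2uu$, the solution \eqref{eq:Kasner} becomes
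\begin{equation}
\gamma=(1-f)^{-\frac2d}\,\gE\,e^{i\theta(q+\frac1d)}\,,\qquad NV\,d\tau=\frac{\sqrt{\gE}\;df}{d\,(1-f)^2}\,.
\end{equation}
Hence
\begin{equation}
S_2=\frac1d\int d^dx\sqrt{\gE}\oint df\,(1-f)^{\frac2d-2}\,e^{-i\theta/d}\,R\big[\gE e^{i\theta q}\big]+\text{counterterm}\,.
\end{equation}
For $d>2$ there is one power divergence at each end, and it is exactly the counterterm in \eqref{eq:S2}. The subtraction is thus the same as analytic continuation in the power of $1-f$.

The integrand has no singularity in $0<|f|<1$, so we can move the contour to the unit circle. There $1-f=2\cos\frac\theta2\,e^{i\theta/2}$ and $df=-ie^{i\theta}d\theta$. All the phases cancel, and $S_2=i\int_xI_2$ with $I_2$ given by \eqref{eq:I2}. There is no three-derivative term, so this proves statement II. In this form the action is invariant under separate Weyl rescalings of $g_\sR$ and $g_\sL$, with $\sqrt{-\gb}\,T$ held fixed.

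\subsection{A single special function}

Cauchy's beta integral \cite[Eq.~5.12.5]{DLMF} gives
\begin{equation}\label{eq:F}
\big\langle(i\theta)^ne^{-i\theta x}\big\rangle=(-1)^nF^{(n)}(x)\,,\qquad F(x)=\frac{\Gamma(\frac2d-1)}{\Gamma(\frac1d+x)\,\Gamma(\frac1d-x)}\,.
\end{equation}
The function $F$ is even and entire.

Let $h=\gE e^{i\theta q}$, and let $\nabla$ and $R_{ab}$ now refer to $\gE$. The two metrics have the same volume form. The difference $C$ of their connections is therefore traceless, and $R[h]\simeq h^{ab}(R_{ab}+C^c_{ae}C^e_{bc})$. At a given point, choose a $\gE$-orthonormal eigenbasis of $q$ and write $Q_{cab}=\nabla_cq_{ab}$. Then
\begin{equation}
\begin{gathered}
R[h]\simeq\sum_ae^{-i\theta q_a}R_{aa}+\sum_{a,b,c}e^{-i\theta(q_a+q_b+q_c)}\Big[\frac12\nabla_ch_{ab}\nabla_bh_{ac}-\frac14(\nabla_ch_{ab})^2\Big],\\
\nabla_ch_{ab}=\frac{e^{i\theta q_a}-e^{i\theta q_b}}{q_a-q_b}\,Q_{cab}\,.
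\end{gathered}
\end{equation}
Every term is a sum of exponentials in $\theta$. Introduce the entire function
\[
F[x;s,t]=\frac{F(x+s+t)-F(x+s)-F(x+t)+F(x)}{s\,t}\,,
\]
and write $q_{a|b}=q_a-q_b$. Applying \eqref{eq:F}, we arrive at
\begin{equation}\label{eq:I2closed}
\boxed{\begin{aligned}
I_2\simeq\frac{2\pi\pp}d\bigg\{&\sum_{a,b,c}\Big(\frac14F[q_c;q_{a|b},q_{b|a}]\,Q_{cab}^2-\frac12F[q_a;q_{b|a},q_{c|a}]\,Q_{cab}Q_{bac}\Big)\\
&-\sum_aF(q_a)\,R_{aa}\bigg\}
\end{aligned}}
\end{equation}
This expression is regular when spatial eigenvalues coincide.

For an ideal fluid, $q_0=1-\frac1d$ and $q_i=-\frac1d$. We label the values of $F$ at these two points by $0$ and $1$. With $H_1=\Har(\frac2d-1)$ and $H_0=\Har(\frac2d-2)=H_1+\frac d{d-2}$,
\begin{equation}\label{eq:Fvals}
\begin{gathered}
F_0=1\,,\qquad F_0'=H_0\,,\qquad F_0''=H_0^2-\tfrac{\pi^2}6-\psi'\big(\tfrac2d-1\big)\,,\\
F_1=0\,,\qquad \big(F_1',\,F_1'',\,F_1'''\big)=-\tfrac d{d-2}\Big(1,\ 2H_1,\ 3\big[H_1^2-\tfrac{\pi^2}6-\psi'\big(\tfrac2d\big)\big]\Big)\,.
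\end{gathered}
\end{equation}
We will also need $F(-1-\frac1d)=0$ and $F'(-1-\frac1d)=\frac{d^2}{2(d-2)}$.

\section{Comparison with fluid/gravity, and a non-Gaussian cumulant}\label{sec:checks}

\paragraph{Navier-Stokes with noise:} Let $\Pi$ be the viscous part of $T$. For small $\Pi$ we have $\Gs=-2\pi i\,\Pi/(d\pp)$ and $I_0=\beta\tr\Pi^2/8\eta$, with $\pp=r_h^d$ and $\eta=r_h^{d-1}$. This is the Landau-Lifshitz weight. For equal sources take $X=x-\frac i2\beta u$. The components of \eqref{eq:Teq} along $u$ are then the ideal fluid equations. The rest give $i\beta\sigma=\Gs$, where $\sigma$ is the shear tensor, so $\Pi=-2\eta\sigma$.

\paragraph{The Gaussian kernels:} Set $r_h=1$. In Appendix \ref{app:gauss} we expand the action to quadratic order and find the tensor and shear kernels
\begin{equation}\label{eq:kernels}
\begin{aligned}
K_{d-1}&=-i\omega-\frac{k^2}{d-2}+\frac{H_0}d\omega^2-\frac{2iH_1}{d(d-2)}\omega k^2+i\,\mathfrak h_3\,\omega^3\,,\\
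K_{1-d}&=-i\omega+\frac{k^2}d-\frac{H_0}d\omega^2-\frac{2i}{d(d-2)}\omega k^2+i\Big(\frac{H_0^2}{d^2}-\mathfrak h_3\Big)\omega^3\,,
\end{aligned}
\end{equation}
where $\mathfrak h_3=(F_0''+\pi^2/3)/d^2$. These are the graviton kernels of \cite{GLPRSV}. There $\mathfrak h_3$ is left as an infinite sum, with the quoted value $-0.432$ in $d=4$. Our expression gives $[4(1-\ln2)^2-4-\pi^2/3]/16\approx-0.432$.

\paragraph{The Class L Lagrangian:} Take an arbitrary flow on an arbitrary background, in the Weyl frame $\pp=1$. Write $q=P_u-\frac1d+a$, and work to first order in the transverse traceless matrix $a$. Then
\[
\gE e^{i\theta q}=e^{-i\theta/d}\big[(\gb+uu)\,e^{i\theta a}+e^{i\theta}uu\big]\,.
\]
For constant $\lambda$, the Ricci scalar of the metric $(\gb+uu)+\lambda\,uu$ has the form $\lambda^{-1}A+B+\lambda C$. Here $A\simeq-\sigma^2+\frac{d-2}{d-1}(\nabla\cdot u)^2$ and $C=-\omega_{\mu\nu}\omega^{\mu\nu}$, with $\omega_{\mu\nu}$ the vorticity. Setting $\lambda=-1$ shows that $B=R[\gb]+A+C$.

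By \eqref{eq:F}, the part of $iI_2$ linear in $a$ is the variation of $\frac1d\big[F_0'A+F_1'B+F'(-1-\frac1d)\,C\big]$ under $\gb^{-1}\delta\gb=2\pi i\,a=\Gs$. The expansion $\nabla\cdot u$ does not change under this variation. The Lagrangian being varied is therefore
\begin{equation}
\mathcal L=-\frac{R}{d-2}-\frac12\,\omega_{\mu\nu}\omega^{\mu\nu}-\frac1d\Har\Big(\frac2d-1\Big)\,\sigma^2\,.
\end{equation}
This is the second order Class L Lagrangian of \cite{HLR}, up to a total derivative and the square of the ideal equations of motion. It was checked in \cite{GLPRSV} at quadratic order. Here it appears with no restriction on the amplitude of the flow.

\paragraph{Nonlinear flow at third order:} Consider the boundary metric $-dt^2+\sum_ie^{2e_i\chi(t)}dx_i^2$, with constants obeying $\sum e_i=0$ and $\sum e_i^2=1$. Let the energy density be $(d-1)\varrho^d$ and the anisotropic pressures be $e_i\Pi$. Appendix \ref{app:homog} gives
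\begin{equation}\label{eq:Pi}
\Pi=-2\varrho^{d-1}\dot\chi+\frac{2H_0}d\varrho^{d-2}\ddot\chi-2\varrho^{d-3}\Big[\mathfrak h_3\dddot\chi+\frac1{d^2}\Big(4-\frac{d-3}{d-1}H_0\Big)\dot\chi^3\Big].
\end{equation}
Bjorken flow in $d=4$, with proper time $\tau_B$, is Weyl equivalent to $t=\frac32\tau_B^{2/3}$ and $\chi=\sqrt{3/2}\,\ln t$. Let $w$ be the product of $\tau_B$ and the effective temperature, so that $\pi w=\frac23\varrho t$. Energy conservation, $12\varrho^3\dot\varrho=-\Pi\dot\chi$, then gives
\begin{equation}
\frac{d\ln w}{d\ln\tau_B}=\frac23+\frac1{9\pi w}+\frac{1-\ln2}{27\pi^2w^2}+\frac{15-2\pi^2-45\ln2+24\ln^22}{972\pi^3w^3}\,.
\end{equation}
This agrees with the direct solution of the Einstein equations \cite{BHS,HJW}. The last coefficient tests the quartic terms of our action at third order in gradients.

\paragraph{Skewness of the Hawking noise:} For $d\geq4$, take spatial boundary metrics $e^{h_\sR}$ and $e^{h_\sL}$, with $h_\sR$ and $h_\sL$ transverse and traceless. Let $\bar h$ and $\Delta$ be the average and the difference of $h_\sR(t+i\beta/4)$ and $h_\sL(t-i\beta/4)$. The linear solution has $2\pi i\,a=\Delta+O(\partial^2)$ and excites no hydrodynamic mode. The cubic part of $W$ is the cubic action evaluated on this solution.

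The zero-derivative terms are even under $(\bar h,\Delta,a)\to-(\bar h,\Delta,a)$. So are the time-derivative terms in $I_2$. The $O(a^2)$ changes in $\pp$ and $q_0$ are scalar perturbations, and do not mix with a single tensor mode. Only the spatial curvature remains.

Let $\mathcal R(h,h,h)$ be the cubic term of $\int d^dx\,R^{(d-1)}[e^h]$, regarded as a symmetric trilinear form. In \eqref{eq:I2} its argument is $\bar h+\theta\Delta/2\pi$. Using \eqref{eq:Fvals} we find, through third order in gradients,
\begin{equation}
\begin{aligned}
W^{(3)}=-\frac{3\,r_h^{d-2}}{d-2}\bigg[&\mathcal R(\Delta,\bar h,\bar h)+\frac{iH_1}\pi\,\mathcal R(\Delta,\Delta,\bar h)\\
&+\frac{\frac{\pi^2}6+\psi'(\frac2d)-H_1^2}{4\pi^2}\,\mathcal R(\Delta,\Delta,\Delta)\bigg].
\end{aligned}
\end{equation}
The last term gives the leading third cumulant of the tensor noise for these sources. It is entirely a gradient effect. For $\mathcal N=4$ SYM, where $c_{\rm eff}=N^2/8\pi^2$, its coefficient is $-\frac{N^2}{32\beta^2}\big(1-\frac{6\ln^22}{\pi^2}\big)$.

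\section{Discussion}\label{sec:disc}

We have reduced Einstein gravity on the grSK contour to a local action in which the noise can be as large as the equilibrium pressure. The amplitude dependence is carried by the Kasner exponents, and gradients enter through the curvature of the radial slices. The horizon poles that complicate the perturbative vertices of \cite{ACV} need no separate treatment, because the contour stays away from them. Our variables differ from those of \cite{GLPRSV,ACV}, so the functionals should be compared after extremizing. We have done this for the kernels of \cite{GLPRSV}, but not vertex by vertex for \cite{ACV}.

The results have the usual limitations of the fluid/gravity correspondence. They hold for classical gravity and as formal series in gradients, and we make no claim about convergence. We have assumed the grSK prescription, and have not shown that these saddles dominate at large amplitude. The terms $I_4,I_6,\dots$ are fixed by the recursion of \S\ref{sec:radial} and \S\ref{sec:local}, but we have not evaluated them. In particular, our counting has $\omega\sim k$, and the $k^4$ term of the shear dispersion relation needs $I_4$.

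The argument for locality used little beyond the Hamiltonian structure and an invertible Jacobian. We expect it to extend to charged black holes, although the seed solution may then have no closed form.

\appendix

\section{Reaching the volume gauge}\label{app:gauge}

Start from any radial coordinate along the contour. Label the points of each slice by following the normal curves from the R boundary. This removes the shift. It displaces the coordinates by finite complex amounts, which can be Taylor expanded in the gradient expansion.

At zeroth order, $V=\tau\sqrt{-\gb}$ is an algebraic condition on the radial coordinate. It is solvable because $\ln V$ changes at the rate $K\neq0$ per unit proper distance.

Suppose the condition holds up to some order. Move the slices by a proper distance $n$ of the next order. This changes $\ln V$ by $Kn$, up to terms with more derivatives, so exactly one $n$ removes the error. The deformation creates a shift $\gamma^{\mu\nu}(N\partial_\nu n-n\partial_\nu N)$, which we remove as before. Its integral converges because $\gamma^{\mu\nu}=O(|\tau|^{-2/d})$, and it affects $V$ only two orders later. By induction the gauge \eqref{eq:gauge} exists and is unique.

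\section{Changing the slicing}\label{app:slice}

Regard \eqref{eq:S2} as a functional of the slicing of \eqref{eq:Kasner}, and move the slices by a proper distance $n(\tau,x)$. Then $\delta N=\partial_\tau n$ and $\delta\gamma_{\mu\nu}=2nK_{\mu\nu}$. We use
\[
\delta(VR)=V\big[-(R^{\mu\nu}-\tfrac12R\gamma^{\mu\nu})+D^\mu D^\nu-\gamma^{\mu\nu}D^2\big]\delta\gamma_{\mu\nu}
\]
and integrate by parts in $\tau$. The Einstein tensor terms cancel, which leaves
\begin{equation}\label{eq:dS2}
\begin{aligned}
\delta S_2&=2\int d^dx\oint d\tau\,V(K^{\mu\nu}-K\gamma^{\mu\nu})(nD_\mu D_\nu N-ND_\mu D_\nu n)\\
&=2\int d^dx\oint d\tau\,VM_\mu\,\gamma^{\mu\nu}(N\partial_\nu n-n\partial_\nu N)\,.
\end{aligned}
\end{equation}
The endpoint term $[nVR]$ cancels the variation of the counterterm, because $K^\mu{}_\nu=\pm\delta^\mu_\nu+O(|\tau|^{-1})$ at the ends. This is the usual hypersurface deformation algebra, cf.~\cite{PSS}.

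On \eqref{eq:Kasner}, the density $VM_\nu$ does not depend on the slice. To see this, put $\mathsf t=\sqrt{-\gb}\,T$ and write
\[
VM_\nu=-\tfrac12\partial_\mu\mathsf t^\mu{}_\nu+\tfrac14\tr\big(\mathsf t\,\gamma^{-1}\partial_\nu\gamma\big)-\tfrac{d-1}d\,V\partial_\nu K\,.
\]
The metric $\gamma$ is a scalar multiple of $\gb\,e^{\Gs/2}f^q$, and $\tr(T\partial q)=\tr(T\partial P_u)=0$. Therefore
\[
\tr\big(\mathsf t\,\gamma^{-1}\partial\gamma\big)=\tr\big(\mathsf t\,\gb^{-1}\partial\gb\big)-(d-1)\,\pp\sqrt{-\gb}\;\partial\ln f\,.
\]
From $K=d(1+f)/(2\sqrt f)$ we also have $V\partial K=-\frac d4\,\pp\sqrt{-\gb}\,\partial\ln f$. The terms in $\partial\ln f$ cancel, so $VM_\nu=-\frac12\sqrt{-\gb}\,\bar\nabla_\mu T^\mu{}_\nu$.

Now integrate \eqref{eq:dS2} along the family of slicings $\tau=\pp^s\sqrt f/(1-f)$, from $s=1$ to $s=0$. The total change in $S_2$ is $\int_x\xi^\nu\bar\nabla_\mu T^\mu{}_\nu$, where $\xi$ is a finite local vector linear in $\partial\pp$.

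By \S\ref{sec:constraints}, this is the variation of the zeroth order action under a shift of $X$ by $\xi$, up to terms linear in $G-\Gs$. Those terms are produced by a shift of $T$ of second order in gradients. The two shifts change $G$, $\gb$ and $T$ at second order, so their other effects on the action start at fourth order.

\section{Details of the comparisons}

\subsection{The Gaussian kernels}\label{app:gauss}

All fields depend on $(t,z)$, and a prime on a field denotes $\partial_z$. We set $r_h=1$ and split the displacement \eqref{eq:Xeq} evenly between the two boundaries. In Fourier space, R fields then carry a factor $e^{\beta\omega/4}$ and L fields a factor $e^{-\beta\omega/4}$. Write $\mathsf s=\sinh\frac{\beta\omega}4$ and $\mathsf c=\cosh\frac{\beta\omega}4$.

\paragraph{Tensor sector:} Take $g_{xx}=e^{2\chi}$, $g_{yy}=e^{-2\chi}$ and $\delta q^x{}_x=-\delta q^y{}_y=a$. In terms of the usual average and difference sources, the shifted ones are $\bar\chi=\mathsf c\chi_a+\frac12\mathsf s\chi_d$ and $\Delta=2\mathsf s\chi_a+\mathsf c\chi_d$. The Ricci scalar in \eqref{eq:I2} is $-2h^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$, with $\phi=\bar\chi+\frac{i\theta}2a$. Hence
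\begin{equation}
L=-2d\,a\Delta+i\pi d\,a^2+\frac{4\pi i}d\Big[\dot{\bar\chi}^2-H_0\dot{\bar\chi}\dot a+\tfrac14F_0''\dot a^2-F_1'\bar\chi'a'+\tfrac14F_1''a'^2\Big].
\end{equation}
Eliminating $a$ gives $L=\alpha\Delta^2-4b\,\Delta\bar\chi+\frac{4\pi i}d\omega^2\bar\chi^2+O(\partial^4)$, where
\[
\alpha=\frac{id}\pi\Big(1-\frac{F_0''\omega^2+F_1''k^2}{d^2}\Big)\,,\qquad b=\frac{H_0\omega^2+F_1'k^2}d\,.
\]
The $\chi_a^2$ terms cancel. The coefficient of $\chi_d^\dagger\chi_a$ is $-4K_{d-1}$, since the canonical field of \cite{GLPRSV} is $2\chi$. To third order, $K_{d-1}=b-\alpha\,\mathsf s/\mathsf c$. This is the first line of \eqref{eq:kernels}.

\paragraph{Shear sector:} Replace $dx$ by $dx+A_tdt+A_zdz$ in the boundary metric, and put $\cE=\dot A_z-A_t'$, $u=u_x$ and $a=q_{xz}$. The metric $\gE e^{i\theta q}$ has the same form, with
\[
A_t=\bar A_t-(1+e^{i\theta})u\,,\qquad A_z=\bar A_z+i\theta a\,.
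\]
Its Ricci scalar is $-\frac12e^{-i\theta q_0}(\Sigma+i\theta\dot a+e^{i\theta}u')^2$, where $\Sigma=\bar\cE+u'$. With $D_\mu$ the difference of the two potentials,
\begin{equation}
L=d\,(uD_t-aD_z)+i\pi d\,a^2+\frac{i\pi}d\Big[\Sigma^2-2H_0\Sigma\dot a+F_0''\dot a^2+\frac{2d}{d-2}\dot a\,u'\Big].
\end{equation}
The field $X^x$ shifts $D_\mu$ by a gradient and imposes $\dot u=a'$. We solve this by $u=\cP'$ and $a=\dot\cP$, after which the first term of $L$ is $d\,\cP(\dot D_z-D_t')$.

For equal sources, $\bar\cE=\mathsf c\,\cE$ and $\dot D_z-D_t'=2\mathsf s\,\cE$. Since $T$ is the average of the two shifted stress tensors, $\cP=\mathsf c\,\cP_{\rm phys}$. The equation for $\cP$ is
\begin{equation}
\Big[d^2\omega^2+k^4-2\Big(H_0-\frac d{d-2}\Big)\omega^2k^2+F_0''\omega^4\Big]\mathsf c\,\cP_{\rm phys}
=\Big[\frac{id^2}\pi\,\mathsf s+\mathsf c\,(k^2-H_0\omega^2)\Big]\cE\,.
\end{equation}
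Expanding for $\omega\sim k$ gives $\cE=d\,K_{1-d}\,\cP_{\rm phys}$, with $K_{1-d}$ as in \eqref{eq:kernels}.

\subsection{Homogeneous flows}\label{app:homog}

Use a common parameter $t$ for the two boundary times $t_\sR(t)$ and $t_\sL(t)$, normalized by $\dot t_\sR\dot t_\sL=1$. Put $\nu=\ln(\dot t_\sR/\dot t_\sL)$. Let $\bar\chi$ and $\Delta$ be the average and the difference of $\chi(t_\sR)$ and $\chi(t_\sL)$. With $\kappa^2=(d-1)/d$ and $c=\sqrt{1-s^2}$, parameterize $T$ by
\[
\pp=e^{d\alpha}\,,\qquad q_0=\kappa^2c\,,\qquad q_i=-\frac cd-\kappa\,s\,e_i\,.
\]
Its energy density $E$ and anisotropic pressure $P$ are given by $(E,\kappa P)=(d-1)\,\pp\,(c,s)$.

For a Riemannian metric $n^2dt^2+\sum e^{2b_i}dx_i^2$ one has $R\simeq n^{-2}\big[(\sum\dot b_i)^2-\sum\dot b_i^2\big]$. The Lagrangian is therefore
\begin{equation}
\begin{aligned}
L&=-E\nu+P\Delta+i\pi(d-1)\,\pp\,(1-c)+iJ\,,\\
J&=\frac{2\pi}d\,e^{(d-2)\alpha}\Big[F\dot{\bar\chi}^2+\kappa F'\dot{\bar\chi}\dot s+\frac{\kappa^2}4F''\dot s^2
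-(d-1)(d-2)\Big(F\dot\alpha^2+\frac{F'}d\dot\alpha\dot c+\frac{F''}{4d^2}\dot c^2\Big)\Big],
\end{aligned}
\end{equation}
with $F$ and its derivatives evaluated at $\kappa^2c$. This is exact in $s$.

On the ingoing solution, $s=O(\partial)$ and $\dot\alpha=O(\partial^2)$. To the order needed, $t_{\sR,\sL}=t\pm iy(t)$ with $\dot y=O(\partial^2)$. The equations for $P$ and $E$, through third order, are
\begin{equation}\label{eq:homeqs}
\begin{aligned}
-2y\dot\chi+\frac{y^3}3\dddot\chi&=\pi\kappa s+\frac\kappa{(d-1)\pp}\Big(J_s+\frac sdJ_\alpha\Big)\,,\\
2\dot y&=-\frac\pi2s^2+\frac1{(d-1)\pp}\Big(\frac{J_\alpha}d-sJ_s\Big)\,.
\end{aligned}
\end{equation}
The variational derivatives of $J$ that appear here are
\begin{equation}
\begin{aligned}
J_s&=-\frac{2\pi}d\,e^{(d-2)\alpha}\Big[\kappa H_0\big(\ddot\chi+(d-2)\dot\alpha\dot\chi\big)+\kappa^2H_0\,s\dot\chi^2+\frac{\kappa^2}2F_0''\ddot s\Big],\\
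J_\alpha&=\frac{2\pi}d\,(d-2)\,e^{(d-2)\alpha}\Big[\dot\chi^2+\kappa H_0\dot\chi\dot s+2(d-1)\ddot\alpha\Big].
\end{aligned}
\end{equation}

By \eqref{eq:dS}, $E$ and $P$ are the averages over the two boundaries of the physical energy density and anisotropic pressure, weighted by $\dot t_{\sR,\sL}$. Hence
\begin{equation}\label{eq:homphys}
E=(d-1)\varrho^d+O(\partial^3)\,,\qquad P=d\varrho^d\,\frac{\kappa s}c+O(\partial^4)\,,\qquad \Pi=P+\frac{y^2}2\ddot P+O(\partial^4)\,.
\end{equation}
The equation for $X$ is energy conservation, $d(d-1)\varrho^{d-1}\dot\varrho=-\Pi\dot\chi$.

We solve \eqref{eq:homeqs} iteratively, fixing the integration constant in $y$ by $y\to\beta/4$ in equilibrium. The first equation gives $s$ to second order. The second equation then gives $y$, and the first gives $s$ at third order:
\begin{equation}
\begin{aligned}
y&=\frac\pi{d\varrho}\Big[1+\frac{4(d-2)-(d-1)H_0}{d^2(d-1)}\,\frac{\dot\chi^2}{\varrho^2}\Big],\\
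\kappa s&=-\frac{2\dot\chi}{d\varrho}+\frac{2H_0\ddot\chi}{d^2\varrho^2}
+\frac1{d^3\varrho^3}\Big[\Big(\frac{\pi^2}3-2F_0''\Big)\dddot\chi-\frac{4(d-2)-2(d-3)H_0}{d-1}\,\dot\chi^3\Big].
\end{aligned}
\end{equation}
Substituting these in \eqref{eq:homphys} gives \eqref{eq:Pi}.

\end{document}
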